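\documentclass[11pt, leqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of sharp boundary estimates]{A short proof of the sharp boundary estimates for singular and degenerate Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le's lower bounds, near a flat part of the boundary, for convex solutions of $\det D^2u=|u|^q$ with zero boundary values. If a box $Q$ centered at $x$ lies in the domain, then convexity and the definition of the Monge-Amp\`ere measure give $|u(x)|^{n-q}\geq c|Q|^2$. One choice of box yields the optimal exponent $\frac{2}{n-q}$ for all $q<n-2$ at once. The proof uses no barrier, comparison principle, regularity theory, iteration or differential inequality.
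\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\Omega\subset\R^n$ $(n\geq 2)$ be a bounded convex domain and let $q<n-2$. We study how fast the nonzero convex Aleksandrov solution $u\in C(\overline\Omega)$ of
\begin{equation}
\label{MAq}
\det D^2u=|u|^q\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega
\end{equation}
grows away from a flat part of $\p\Omega$. On every such domain, $|u|\leq C\dist^{\frac{2}{n-q}}(\cdot,\p\Omega)$. This is due to Caffarelli \cite{C} for $q=0$, and to Le for $q<0$ \cite[Theorem 1.1]{L1} and for $q>0$ \cite[Proposition 2.2]{L3}.

The following lower bounds are known near a flat part of the boundary.
\begin{enumerate}
\item[(1)] The main theorem of Le \cite[Theorem 1.1]{L2} states that $|u|\geq c\dist^{\beta}(\cdot,\p\Omega)$, with $\beta=\frac{2}{n-q}$ if $q\leq 0$, and with any $\beta\in(\frac{2}{n-q},1)$ if $0<q<n-2$. Its proof uses the interior smoothness of $u$, two families of non-convex supersolutions and, for $q>0$, an iteration on the exponent. Gehring \cite{Ge} also treated $q=0$ with an explicit barrier.
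\item[(2)] For $q>0$, Gu \cite[Theorem 1.7]{Gu} reached the endpoint $\beta=\frac{2}{n-q}$, allowing subsolutions and distance weights. He subtracts a supporting plane from $u$ and estimates from both sides the Monge-Amp\`ere mass of a cylinder inside a cone. This leads to a differential inequality $(H-tH')^n\geq ct^2H^q$ for the values $H(t)$ of $|u|$ along a normal, which he then integrates.
\item[(3)] Nie \cite{N} used a blow-up argument to prove that the slope of $u$ is infinite at a $d$-dimensional flat piece when $q\leq 2d-n$. He also noted that barriers give a rate when $q<2d-n$.
\end{enumerate}

The purpose of this note is to prove Le's theorem, with the endpoint exponent, directly from the definitions. The interior of a subset of a hyperplane is always taken relative to that hyperplane.

\begin{thm}[Sharp lower bound near a flat part of the boundary]
\label{mainthm}
Let $\Omega\subset\R^n$ $(n\geq 2)$ be a bounded convex domain, and let $\Gamma\subset\p\Omega$ be a closed subset of a hyperplane with nonempty interior. Let $q<n-2$, and let $u\in C(\overline\Omega)$ be a nonzero convex function with
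\[
\det D^2u\geq |u|^q\quad\text{in }\Omega,\qquad u=0\quad\text{on }\p\Omega
\]
in the sense of Aleksandrov. For each nonempty compact subset $K$ of the interior of $\Gamma$, there are $c=c(n,q,\Omega,\Gamma,K)>0$ and $\delta=\delta(\Omega,\Gamma,K)\in(0,1)$ such that
\begin{equation}
\label{mainest}
|u(x)|\geq c\dist^{\frac{2}{n-q}}(x,\p\Omega)\quad\text{for all }x\in\Omega\text{ with }\dist(x,K)<\delta.
\end{equation}
\end{thm}

\begin{rem}
Since $\dist(x,\p\Omega)<1$ in \eqref{mainest}, the estimate also holds with any exponent $\beta>\frac{2}{n-q}$. Hence Theorem \ref{mainthm} contains all three cases of \cite[Theorem 1.1]{L2}.

As in \cite{Gu}, the set $K$ makes precise the phrase ``sufficiently close to the interior of $\Gamma$'' used in \cite{L2}. The constant in \eqref{mainest} must depend on $K$; see Section \ref{rem_sect}. For $\beta>\frac{2}{n-q}$ this dependence disappears: applying \eqref{mainest} to single points $K$ and shrinking $\delta$, we get $|u|\geq\dist^\beta(\cdot,\p\Omega)$ at all points of $\Omega$ in a neighborhood of the whole interior of $\Gamma$.
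\end{rem}

The idea of the proof is that, on a box centered at $x$ whose double lies in $\Omega$, the single number $h=|u(x)|$ controls both sides of the equation. By convexity, $|u|$ lies between $h/2$ and $2h$ there, so the right-hand side is comparable to $h^q$ whatever the sign of $q$. The same bounds confine the subgradients to a box of volume proportional to $h^n$. Comparing volumes gives an algebraic inequality for $h$.

For $q=0$, this inequality is a form of the classical volume bound for sections of subsolutions, which Mooney \cite[Lemma 2.2]{M} used to study flat pieces of their graphs. A two-sided estimate of the Monge-Amp\`ere mass is also the basis of Gu's proof, which is the closest to ours. The simplification here comes from centering the box at $x$ and freezing $|u|^q$ on it. This removes the subtraction of a supporting plane, the differential inequality and its integration, and it treats the singular and degenerate cases together. Gu's finer inequality also detects the logarithmic factor at $q=n-2$, a case that lies outside Le's theorem and is not treated here.

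Section \ref{MA_sect} fixes the definitions, and Section \ref{proof_sect} contains the proof of Theorem \ref{mainthm}. Section \ref{rem_sect}, which the proof does not use, discusses the edge of $\Gamma$ and flat pieces of lower dimension.

\section{Aleksandrov subsolutions}
\label{MA_sect}

For a convex function $u$ on $\Omega$, a point $y\in\Omega$ and a Borel set $E\subset\Omega$, put
\[
\p u(y)=\{p\in\R^n: u(w)\geq u(y)+p\cdot(w-y)\text{ for all }w\in\Omega\},\qquad \p u(E)=\bigcup_{y\in E}\p u(y).
\]
Writing $|\cdot|$ for the Lebesgue measure of a set, the inequality $\det D^2u\geq|u|^q$ means that
\begin{equation}
\label{Alek}
|\p u(E)|\geq\int_E|u|^q\,dy\quad\text{for every Borel set }E\subset\Omega.
\end{equation}

The function $u$ in Theorem \ref{mainthm} is negative in $\Omega$. Indeed, $u\leq 0$ by convexity, so $u(x_0)<0$ for some $x_0\in\Omega$. Every point of $\Omega$ has the form $sx_0+(1-s)w$ with $w\in\p\Omega$ and $0<s\leq 1$, and at this point $u\leq su(x_0)<0$.

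\section{Proof of Theorem \ref{mainthm}}
\label{proof_sect}

The equation enters only through the following lemma.

\begin{lem}[Lower bound at the center of a box]
\label{boxlem}
Let $q\in\R$, and let $u<0$ be a convex function on $\Omega$ satisfying \eqref{Alek}. If the box $Q=x+\prod_{i=1}^n(-a_i,a_i)$, where $a_i>0$, lies in $\Omega$, then
\[
|u(x)|^{n-q}\geq 2^{-3n-|q|}(a_1\cdots a_n)^2.
\]
\end{lem}

\begin{proof}
Let $h=|u(x)|$ and $Q'=x+\prod_{i=1}^n(-a_i/2,a_i/2)$. Fix $y\in Q'$. The points $2x-y$ and $2y-x$ lie in $Q$, where $u<0$. By convexity,
\[
2u(x)\leq u(y)+u(2x-y)\leq u(y),\qquad 2u(y)\leq u(x)+u(2y-x)\leq u(x).
\]
Therefore
\begin{equation}
\label{harnack}
h/2\leq|u(y)|\leq 2h.
\end{equation}
The points $y\pm\frac{a_i}{2}e_i$ also lie in $Q$. So each $p\in\p u(y)$ satisfies
\[
\pm\frac{a_i}{2}\,p_i\leq u\Big(y\pm\frac{a_i}{2}e_i\Big)-u(y)\leq 2h,
\]
that is, $|p_i|\leq 4h/a_i$. Using \eqref{harnack}, then \eqref{Alek}, and then this bound on $p$, we obtain
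\[
2^{-|q|}h^q\,a_1\cdots a_n\leq\int_{Q'}|u|^q\,dy\leq|\p u(Q')|\leq\frac{(8h)^n}{a_1\cdots a_n}.\qedhere
\]
\end{proof}

It remains to find a box around $x$ with only one short side. We get it as a convex combination of a flat cube in $\Gamma$ and a solid cube in $\Omega$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
After a rigid motion, $\Gamma\subset\{x_n=0\}$. Fix $b\in\Omega$ with $b_n\neq 0$. Choose $r>0$ so small that $b+(-r,r)^n\subset\Omega$ and
\[
z+(-r,r)^{n-1}\times\{0\}\subset\Gamma\quad\text{whenever } z_n=0\text{ and }\dist(z,K)<r.
\]
Given $x\in\Omega$ with $\dist(x,K)<\delta$, we project it from $b$ to the hyperplane:
\[
x=(1-t)z+tb,\qquad t=x_n/b_n,\qquad z_n=0.
\]
Here $|t|<\delta/|b_n|$ and $z-x=\frac{t}{1-t}(x-b)$. Thus, for $\delta=\delta(\Omega,\Gamma,K)$ small, we have $|t|<1$ and $\dist(z,K)<r$, and in particular $z\in\Gamma$. Moreover $t>0$, since otherwise $z$ would lie on the segment $[x,b]\subset\Omega$.

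As $\Omega$ is open and convex, it contains $(1-t)\overline\Omega+t\Omega$, and hence the box
\[
(1-t)\big(z+(-r,r)^{n-1}\times\{0\}\big)+t\big(b+(-r,r)^n\big)=x+(-r,r)^{n-1}\times(-tr,tr).
\]
We also have $\dist(x,\p\Omega)\leq|x-z|\leq t\diam(\Omega)$. Lemma \ref{boxlem} now gives
\[
|u(x)|^{n-q}\geq 2^{-3n-|q|}\,r^{2n}t^2\geq\frac{2^{-3n-|q|}\,r^{2n}}{(\diam\Omega)^2}\dist^2(x,\p\Omega).
\]
Since $n-q>0$, this is \eqref{mainest}.
\end{proof}

\section{Further remarks on flat boundary pieces}
\label{rem_sect}

\subsection{The constant degenerates at the edge of $\Gamma$}
We check that, for every $q<n-2$, the constant in \eqref{mainest} cannot be chosen independently of $K$. We use the following comparison principle. Let $q<n$, let $u$ be a convex solution of \eqref{MAq}, and let $v\in C(\overline\Omega)$ be convex with $v<0$ and $\det D^2v\geq|v|^q$ in $\Omega$. Then $u\geq v$. This is classical for $q\leq 0$ and is \cite[Lemma 2.1]{L3} for $0<q<n$; see also \cite[Section 2.2]{N}.

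Let $\Omega=(0,1)^n$ and $\Gamma=[0,1]^{n-1}\times\{0\}$. Put $\gamma=\frac{2}{n-q}\in(0,1)$ and $\varepsilon=\gamma(1-\gamma)/n$. Consider
\[
v(x)=-C(x_1\cdots x_{n-1})^{\varepsilon}x_n^{\gamma};
\]
similar product barriers appear in \cite{N}. The exponents are positive with sum less than $1$, so $v$ is convex, and
\[
\det D^2v=\kappa\,|v|^n(x_1\cdots x_n)^{-2},\qquad \kappa=\varepsilon^{n-1}\gamma\,\big(1-\gamma-(n-1)\varepsilon\big)>0.
\]
Since $\varepsilon\leq\gamma$, we have $|v|^{n-q}\geq C^{n-q}(x_1\cdots x_n)^2$ in $\Omega$. Thus $\det D^2v\geq|v|^q$ when $C^{n-q}=1/\kappa$, and the solution of \eqref{MAq} satisfies $|u|\leq|v|$. For $x'=(x_1,\dots,x_{n-1})\in(0,1)^{n-1}$, it follows that
\[
\limsup_{x_n\to 0^+}\frac{|u(x',x_n)|}{\dist^{\gamma}((x',x_n),\p\Omega)}\leq C(x_1\cdots x_{n-1})^{\varepsilon},
\]
and the right-hand side tends to $0$ as $x_1\to 0$.

\subsection{Flat pieces of lower dimension}
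Let $0\leq d\leq n-1$. Suppose that $\p\Omega$ contains the $d$-dimensional cube $z+(-r,r)^d\times\{0\}$, and that $b+(-r,r)^n\subset\Omega$. For $0<t\leq1$, the convex combination used in Section \ref{proof_sect} is now the box $(1-t)z+tb+(-r,r)^d\times(-tr,tr)^{n-d}$. For $q<n$ and $u$ as in Lemma \ref{boxlem}, we get
\[
|u((1-t)z+tb)|\geq c(n,q,r)\,t^{\frac{2(n-d)}{n-q}}.
\]
This is the rate that Nie \cite[Remark 1.4]{N} states, for $q<2d-n$, as a consequence of barrier arguments.

\begin{thebibliography}{999}
\bibitem[C]{C} Caffarelli, L. A. A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity. {\it Ann. of Math. (2)} {\bf 131} (1990), no. 1, 129--134.
\bibitem[Ge]{Ge} Gehring, L. A strengthened Alexandrov maximum principle or uniform H\"older continuity for solutions of the Monge-Amp\`ere equation with bounded right-hand side, arXiv:2211.01175.
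\bibitem[Gu]{Gu} Gu, C. Uniqueness and sharp boundary estimates for degenerate Monge-Amp\`ere equations with singular measures, arXiv:2609.27341.
\bibitem[L1]{L1} Le, N. Q. Optimal boundary regularity for some singular Monge-Amp\`ere equations on bounded convex domains. {\it Discrete Contin. Dyn. Syst.} {\bf 42} (2022), no. 5, 2199--2214.
\bibitem[L2]{L2} Le, N. Q. Remarks on sharp boundary estimates for singular and degenerate Monge-Amp\`ere equations, arXiv:2206.00492.
\bibitem[L3]{L3} Le, N. Q. Global Lipschitz and Sobolev estimates for the Monge-Amp\`ere eigenfunctions of general bounded convex domains. {\it Ann. Fac. Sci. Toulouse Math. (6)} {\bf 35} (2026), no. 2, 467--487.
\bibitem[M]{M} Mooney, C. Partial regularity for singular solutions to the Monge-Amp\`ere equation. {\it Comm. Pure Appl. Math.} {\bf 68} (2015), no. 6, 1066--1084.
\bibitem[N]{N} Nie, X. (In)finiteness of slopes for Monge-Amp\`ere equations at flat boundary pieces, arXiv:2610.12165.
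\end{thebibliography}

\end{document}
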